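# A cascade of thresholds between the BTW sandpile and the Oslo rice pile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the one-dimensional BTW sandpile turns into the Oslo rice pile when the low critical slope occurs with a small probability $p$. The gaps between the units of missing slope are shown to evolve exactly as a second pile, with geometric thresholds. From this we prove that in a pile of size $L$ the transition splits into infinitely many sharp thresholds, at $pL=n\ln(1/p)+O(1)$, and we find the limit law in each window. The slope of the infinite pile is $2-p/[\ln(1/p)+\kappa+o(1)]$, with a constant $0.577<\kappa<3.2$. For $p\sim\alpha\ln L/L$, the second moment of the avalanche size is $L^{2+\min(\alpha,1)+o(1)}$.

---

The sandpile of Bak, Tang and Wiesenfeld (BTW) [1] is the standard example of self-organized criticality, but in one dimension it is trivial: every added grain crosses the pile and leaves. Real rice piles can show broadly distributed avalanches [2], and the Oslo model [3] reproduces this by redrawing the critical slope of a site after each toppling. The model has been mapped to an interface in a random medium [4], and its Abelian structure is known [5]. Large simulations give a mean slope $1.7326$ and an avalanche cutoff close to $L^{9/4}$ [6]. Rigorous work has mostly concerned the related activated random walk [7].

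Bengrine, Benyoussef, Mhirech and Zhang [8] joined the two models by a toppling probability $p_1$. Their simulations indicated Oslo behaviour above a value $p_1^c(L)$ that tends to zero as $L$ grows, and an exponential avalanche distribution below it. A similar crossover has been studied in a branching-process approximation [9]. We know of no determination of the crossover scale, or of the singularity at $p_1=0$. In this letter we obtain both, with proofs.

The pile has heights $h(1),\dots,h(L)$ and $h(L+1)=0$. Grains are added one at a time at $i=1$, next to a wall. Site $i$ passes a grain to its right when its slope $h(i)-h(i+1)$ exceeds its threshold. The threshold is then redrawn, and equals 1 with probability $p$ and 2 otherwise. The BTW model is $p=0$ and the usual Oslo model is $p=1/2$. The model of Ref. [8] is $p=p_1/2$, provided its extra coin is tossed once for each threshold drawn; we adopt this reading. Throughout, $0<p<1$ and

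$$\lambda=-\ln(1-p),\qquad \Lambda=\ln(1/p),\qquad q=(1-p)^L,\qquad \alpha=pL/\Lambda .$$

We use two results of Dhar [5]. First, the final state and the numbers of topplings do not depend on the order of relaxation. Second, the unique stationary state is obtained by adding one grain to the pile with all slopes 2 and relaxing. That grain first topples every site once and restores the slopes. We therefore start at time $N=0$ from slopes 2 and fresh thresholds, and relax. The pile is then stationary at all times $N$.

Let us number the sites from the open end, $r=L+1-i$, and say that a site of slope $2-d$ carries $d$ *holes*. The number of holes is the height deficit $H=2L-h(1)$. Call their positions $r_1\le\dots\le r_H$, and put $r_0=0$ and $r_s=L+1$ for $s>H$. Gap $s$ has length $y_s=r_{s+1}-r_s$, and its interior consists of the sites $r_s<r<r_{s+1}$. Following holes is an old idea for one-dimensional piles [10], and gap variables are familiar from exclusion processes. What we need is that here the gaps form a closed Abelian system. We write $\Delta a_s=a_{s+1}-2a_s+a_{s-1}$.

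**Theorem 1.** *Let $g(s,a)$ be independent variables with $P(g>y)=(1-p)^y$ for $y=0,1,\dots$. The gaps evolve in law as follows. After $a_s$ previous topplings, gap $s$ topples if $y_s>g(s,a_s)$, according to*

$$y_s\to y_s-2,\ \ y_{s\pm1}\to y_{s\pm1}+1\ \ (s\ge1);\qquad y_0\to y_0-1,\ \ y_1\to y_1+1\ \ (s=0).\tag{1}$$

*An added grain topples all the gaps $s\ge H$ once. At time $N$, the counts $a_s(N)$ are the least integer solution of*

$$a_s\ge N,\qquad y_s=(L+1)\delta_{s0}+\Delta a_s\le g(s,a_s)\quad(s\ge0),\qquad a_{-1}=a_0 .\tag{2}$$

*Proof.* A site carrying a hole is stable whatever its threshold, so thresholds need only be inspected in the interiors of gaps. Suppose that a threshold 1 is found in gap $s$. That site topples and raises its interior neighbours to slope 3, and in this way every interior site topples exactly once. This wave lowers $r_{s+1}$ by one and, if $s\ge1$, raises $r_s$ by one. For $s=H$, a new hole enters from the wall. This is rule (1), and we may relax the pile by such waves.

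Just after a wave, the whole interior of the gap has new thresholds. Until its next wave, the interior can only gain sites that have just lost their last hole. Such a site has carried a hole ever since it last toppled, so its threshold has not been inspected. If we inspect the interior sites in order of arrival, the outcomes are therefore independent, and the index $g$ of the first threshold 1 has the stated law. The gap is stable exactly when $y_s-1<g$.

An added grain starts a wave in gap $H$, and itself fills the hole that would enter from the wall. If $y_H=1$, it simply fills the hole at $r=L$. In both cases the effect is that of (1) applied to all $s\ge H$.

The counts equal $N$ for $s\ge H$, and they solve (2) because the final state is stable. Minimality is the usual least action argument [11]. Let $a'$ be any solution. Added grains raise counts only up to $N$. If the running counts satisfy $a\le a'$ and $a_s=a'_s$, then $y_s\le y'_s\le g(s,a_s)$, so gap $s$ cannot topple. Hence $a\le a'$ throughout. ∎

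We use (2) for all integers $N$, with $g(s,a)$ defined for all integers $a$. Solving the slope balance shows that site $r$ of the original pile has toppled

$$u(r)=N+\sum_{j\le H}\big[L+1-\max(r,r_j)\big]$$

times. Also $a_{s-1}-a_s=L+1-r_s$ for $s\ge1$. With $A=a_0-N$, it follows that

$$N\le u(r)\le a_0,\qquad u(r)=a_0\ \text{ for } r\le \min(y_0,L),\qquad L+1-y_0\le A\le HL .\tag{3}$$

The avalanche size $S$ is the increment of $\sum_r u(r)$ caused by one grain, and the outflow $J$ is the increment of $a_0$. Stationarity gives $\langle S\rangle=L$ and $\langle J\rangle=1$.

The law of $H$ is governed by an optimization problem that does not involve $L$. Let $X_n$ be the largest value of $b_n-b_{n-1}$ over integer sequences with

$$b_{-1}=b_0=0,\qquad b_j\ge0,\qquad \Delta b_j\le g(j,b_j)\quad(0\le j<n).\tag{4}$$

At $N=0$, we have $H<n$ exactly when (2) has a solution vanishing for $s\ge n-1$. Setting $b_j=a_{n-1-j}$ for $j<n$ and $b_n=b_{n-1}+L+1$, and relabelling the thresholds, gives

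$$P(H<n)=P(X_n>L).\tag{5}$$

Two estimates will be used repeatedly. At $N=0$, a vector $(y_0,\dots,y_h)$ with sum $L+1$ determines the counts $a_s$, and passes its thresholds with probability at most $(1-p)^{L-h}$. Counting these vectors gives

$$P(H\le h)\le\binom{L+1+h}{h}(1-p)^{L-h}.\tag{6}$$

For the opposite direction we use the greedy construction of Dondl, Jesenko and Scheutzow [12]. Fix an integer $K\ge0$. Suppose that $b_0,\dots,b_{j-1}$ have been chosen, and that (4) allows a step $b_j-b_{j-1}$ as large as $R_j\ge K$. Initially $R_1=g(0,0)$. Take the step $R_j-k$, where $0\le k\le K$ maximizes $g(j,b_j)-k$. Then $X_{j+1}\ge R_{j+1}=R_j+Z_j$. The $Z_j$ are independent copies of $Z=\max_{0\le k\le K}(g_k-k)$, with the $g_k$ independent thresholds. Since $P(Z\le z)=\prod_{k=0}^K[1-(1-p)^{z+k}]$ for integers $z\ge0$,

$$P(\lambda Z\le t)\le\exp(-c_Ke^{\Lambda-t}),\qquad c_K=1-(1-p)^{K+1}.\tag{7}$$

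Thus $\lambda Z$ stochastically dominates $\Lambda+\ln c_K$ plus a standard Gumbel variable, whose mean is Euler's constant $\gamma_E$. The choice $K=0$, together with (5), shows that $H$ is dominated by a binomial variable with parameters $L$ and $p$.

We now locate the transition. Ref. [8] used the velocity $L/\langle T\rangle$, where $T$ is the transit time of a grain. However, the exact stationary $\langle T\rangle$ is the mean number of grains above the profile of slope 1 [13], which is $L(L+1)/2-\langle A\rangle$. Since $\langle A\rangle\le pL^2$, the exact velocity is close to $2/L$ for every small $p>0$ and does not detect the crossover. We use the height instead.

The first hole appears at $pL$ of order one, because $P(H=0)=P(g>L)=q$. The later holes are described by the following variables. Let $E$ be exponential with mean 1, and let $\Pi_1,\Pi_2,\dots$ be Poisson processes in the plane with intensity $e^{-G}\,dB\,dG$, all independent. A *chain* is a choice of points $(B_j,G_j)\in\Pi_j$, $1\le j\le n$, such that

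$$0\le B_1\le E,\qquad \Delta B_j\le G_j\quad(1\le j<n),\qquad\text{with } B_0=0 .\tag{8}$$

Its value is $B_n-B_{n-1}+G_n$. Let $\Xi_n$ be the largest value of a chain.

**Theorem 2.** *Let $p\to0$.*

*(a) If $pL-n\Lambda\to t$ for a fixed integer $n\ge1$, then $P(H=n)\to P(\Xi_n>t)$ and $P(H=n+1)\to P(\Xi_n\le t)$. Each $\Xi_n$ is finite and has a continuous law, and*

$$P(\Xi_1>t)=\int_0^\infty\frac{e^{-x}\,dx}{1+xe^{t}} .\tag{9}$$

*(b) If $\alpha$ tends to a positive non-integer $\alpha_0$, then $P(H=\lceil\alpha_0\rceil)\to1$.*

*(c) If $\alpha\to\infty$, then $H/\alpha\to1$ in probability.*

The single crossover value of Ref. [8] is thus replaced by a sequence of thresholds. They lie at $p=(n/L)(\ln L-\ln\ln L)+O(1/L)$, and their widths are smaller than their spacing by a factor of order $\ln L$.

*Proof.* We show that $\lambda X_{n+1}-n\Lambda$ converges in law to $\Xi_n$. In (4) substitute

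$$\lambda b_j=B_j+\tfrac12\Lambda j(j-1),\qquad \lambda g(j,b_j)=\Lambda+G_j\quad(j\ge1).$$

The constraints become (8), with $\lambda g(0,0)$ in place of $E$. The largest final step, multiplied by $\lambda$, becomes $n\Lambda$ plus the value of the chain. The allowed $B_j$ have spacing $\lambda$, and $P(G_j>G)\sim pe^{-G}$. So on bounded sets the independent families of points converge to the $\Pi_j$, with $\Pi_1$ restricted to $B\ge0$. The condition $b_j\ge0$ recedes to $-\infty$ for $j\ge2$.

It remains to confine the relevant chains to a bounded set. Put $\delta=1/(2n^2)$, and let $M$ be the positive part of the supremum of $G-\delta|B|$ over the points of the first $n$ families. A union bound gives $P(M>x)\le C_ne^{-x}$, uniformly for small $p$ and also for the Poisson processes.

Take a chain of value greater than $t$, and let $B^*=\max_j|B_j|$. Its first step lies in $[0,E]$. Each later step exceeds the previous one by at most $M+\delta B^*$, and the value exceeds the last step by at most the same amount. All steps therefore have modulus at most $E+|t|+n(M+\delta B^*)$. Summing them gives

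$$B^*\le2n(E+|t|+nM),\qquad -|t|-4B^*\le G_j\le M+\delta B^* .$$

With probability as close to one as we wish, all such chains thus lie in a fixed box. The box contains finitely many Poisson points. Almost surely none of the inequalities (8) is an equality, and no chain has value exactly $t$. Convergence of the points therefore gives

$$P(\lambda X_{n+1}-n\Lambda>t)\to P(\Xi_n>t).$$

The confinement also shows that $\Xi_n<\infty$ and that its law has no atom. Chains exist because every vertical strip contains points of each $\Pi_j$, so $\Xi_n>-\infty$.

Since $\lambda X_1\to E$ and $\lambda L-pL\to0$ for bounded $\alpha$, statements (a) and (b) follow from (5). For $n=1$ we have $P(\Xi_1\le t\mid E)=\exp[-e^{-t}(e^E-1)]$ and $P(e^E-1>w)=1/(1+w)$, which give (9).

For (c), fix $0<\epsilon<1$. With $h=\lfloor(1-\epsilon)\alpha\rfloor$, the logarithm of the right side of (6) is at most $h[\Lambda+O(\ln\Lambda)]-\alpha\Lambda$, which tends to $-\infty$. Next take $h=\lceil(1+\epsilon)\alpha\rceil$ and $K=\lfloor1/(\lambda\Lambda)\rfloor$. Then $P(R_1\ge K)\to1$ and $c_K\ge1/(2\Lambda)$. By (7) and the law of large numbers,

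$$\lambda X_{h+1}\ge h(\Lambda-\ln2\Lambda)>\lambda L$$

with probability tending to one. By (5), $P(H\le h)\to1$. ∎

We next let $L\to\infty$ first, at fixed $p$. Superadditivity will give the existence of the limiting slope, as it does for the density of activated random walk [14]. The main point is its behaviour at small $p$.

**Theorem 3.** *For each $p$, the slope $h(1)/L$ converges in probability to a constant $z_c(p)<2$. There is a constant $\kappa$, with $\gamma_E\le\kappa<3.2$, such that*

$$z_c(p)=2-\frac{p}{\ln(1/p)+\kappa+o(1)}\qquad(p\to0).\tag{10}$$

*Proof.* An optimal sequence for $X_n$ can be continued as $b_{n+j}=b_n+jX_n+b'_j$, where $b'$ solves (4) for tilted thresholds. These are again independent and geometric, and are independent of $X_n$. Hence $X_{n+m}$ dominates the sum of independent copies of $X_n$ and $X_m$.

By (5) and (6), whenever $xh\ge2$ is an integer,

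$$P(X_{h+1}\ge xh)\le e^{\lambda}\exp\{h[1+\ln(1+x)-\lambda(x-1)]\}.\tag{11}$$

So $\ell=\sup_n\langle X_n\rangle/n$ is finite. The law of large numbers for blocks gives $P(X_n<(\ell-\epsilon)n)\to0$. Since $X_n\ge0$ and $\langle X_n\rangle\le\ell n$, it follows that $X_n/n\to\ell$ in probability. By (5), $H/L\to1/\ell$, and so $z_c=2-1/\ell$.

Write $\ell=\ell(\lambda)$ and $k(\lambda)=\lambda\ell(\lambda)+\ln\lambda$. We must show that $k(\lambda)$ converges as $\lambda\to0$. The greedy construction reaches $R_j\ge K$ within $K$ steps of the rule with $K=0$, so $\ell\ge\langle Z\rangle$ for every $K$. Letting $K\to\infty$ in (7) gives $\lambda\ell\ge\Lambda+\gamma_E$. As $\lambda\ge p$, this implies $k(\lambda)\ge\gamma_E$.

Convergence will follow from a comparison between different disorder strengths: for every integer $m\ge1$,

$$\frac{\lambda}{m}\,\ell(\lambda/m)\le\lambda\ell(\lambda)+\ln m+4\lambda .\tag{12}$$

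To prove it, we first show that the condition $b_j\ge0$ in (4) can be relaxed. For an integer $K\ge0$, define $Y_n(K)$ like $X_n$ but with $b_j\ge-Kj$ for $0\le j\le n$. We claim that for each fixed integer $c\ge1$ and each $\eta>0$,

$$P\big(Y_n(cn)>(\ell+\eta)n\big)\to0 .\tag{13}$$

Steps with $\Delta b_j=1$ are always allowed. Beginning with $K$ of them and then tilting shows that $X_{n+K}$ stochastically dominates $Y_n(K)$.

Among the optimal sequences for $Y_n(cn)$, choose one with the least sum. Suppose that $\Delta b_j<0$ for some $1\le j<n$, and lower $b_j$ by one. The new $\Delta b_j$ is at most $1\le g$, and the neighbouring second differences decrease. The linear lower bound still holds, because $b_j$ was strictly above the average of its neighbours. The final step does not decrease. This contradicts our choice, so the sequence is convex on $0\le j\le n$.

Now put $K=\lceil\epsilon n\rceil$. If $b_1\ge-K$, convexity makes the sequence admissible for $Y_n(K)$. Otherwise there is an integer $1\le\nu\le c/\epsilon$ with $-K\le b_1+\nu K<0$. The sequence $b_j+\nu Kj$, for $j\ge0$, is then admissible for $Y_n(K)$ with tilted thresholds, and it has a larger final step. Thus $Y_n(cn)$ is at most the maximum of $1+\lfloor c/\epsilon\rfloor$ variables distributed as $Y_n(K)$. Each is at most $(\ell+\epsilon)(n+K)$ with probability tending to one. Taking $\epsilon$ small proves (13).

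For (12), write the thresholds at parameter $\lambda/m$ as $\lceil mE'(j,b)/\lambda\rceil$, with independent unit exponentials $E'$. The maximum of $m$ such exponentials exceeds $\ln m+t$ with probability at most $e^{-t}$. We can therefore construct independent unit exponentials $E(j,B)$ such that

$$E'(j,b)\le\ln m+E(j,\lfloor b/m\rfloor)\quad\text{for all } j,b .$$

The variables $g=\lceil E/\lambda\rceil$ are thresholds at parameter $\lambda$.

Let $b$ be optimal at parameter $\lambda/m$, with final step $X_n'$, and put $B_j=\lfloor b_j/m\rfloor$. Then

$$\Delta B_j\le\frac{\Delta b_j}{m}+2\le g(j,B_j)+c,\qquad c=\lceil\lambda^{-1}\ln m\rceil+3 .$$

The sequence $f_j=B_j-cj(j+1)/2$ has $f_{-1}=f_0=0$ and $f_j\ge-cnj$. It is admissible for $Y_n(cn)$ with the thresholds $g(j,\,\cdot+cj(j+1)/2)$, which have the same joint law as $g$. Its final step is at least $X_n'/m-1-cn$. By (13), $\ell(\lambda/m)/m-c\le\ell(\lambda)$, which gives (12).

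The representation $g=\lceil E/\lambda\rceil$ also shows that $\ell$ is nonincreasing in $\lambda$. Fix $\lambda$, let $\lambda'\to0$, and take $m=\lceil\lambda/\lambda'\rceil$. Then $\ell(\lambda')\le\ell(\lambda/m)$ and $m\lambda'/\lambda=1+O(1/m)$, so (12) yields

$$\limsup_{\lambda'\to0}k(\lambda')\le k(\lambda)+4\lambda .\tag{14}$$

Taking the lower limit of the right side as $\lambda\to0$ shows that $k$ has a finite limit $\kappa\ge\gamma_E$. Since $\lambda=p+O(p^2)$, we obtain (10). Finally, at $\lambda=0.1$ and $x=51$ the bracket in (11) is $1+\ln52-5<0$. Hence $\ell(0.1)\le51$, and (14) gives $\kappa\le5.1-\ln10+0.4<3.2$. ∎

We finally turn to the avalanches in the crossover region.

**Theorem 4.** *(a) For all $p$ and $L$,*

$$q\le P(J>0)\le q+\frac{p}{1-p}.\tag{15}$$

*(b) Let $L\to\infty$ with $p/q\to0$. Given that a grain is added to a pile with $H=0$, the law of $J$ is within $o(1)$, in total variation, of the geometric law $q(1-q)^{k-1}$, $k\ge1$, and $S/(LJ)\to1$ in probability. All other avalanches together contribute $o(L)$ to $\langle S\rangle=L$.*

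*(c) If $p\to0$ and $\alpha\to\alpha_0\in(0,\infty)$, then*

$$\langle S^2\rangle=L^{2+\min(\alpha_0,1)+o(1)} .\tag{16}$$

At fixed $pL$, part (b) says that $S\simeq kL$ with limiting probability $q^2(1-q)^{k-1}$. This is an exponential function of $S/L$, the form fitted in Ref. [8] with $L^{0.94}$ in place of $L$. By (c), the cutoff $\langle S^2\rangle/\langle S\rangle$ grows from $L$ to $L^{2+o(1)}$ as $\alpha_0$ goes from 0 to 1. Its exponent then stays at 2 through every later threshold, so the Oslo value near $9/4$ cannot appear at any finite $\alpha_0$.

*Proof.* We begin with two consequences of minimality in (2). First, let $\Gamma$ be the least $k\ge0$ with $g(0,N+k)>L$. The constant sequence $N+\Gamma$ solves (2), so

$$A\le\Gamma,\qquad P(\Gamma=k)=q(1-q)^k .\tag{17}$$

Second, by (3), lowering $a_0$ by $k\le L+1-y_0$ keeps $a_0\ge N$. It raises $y_0$ by $k$, lowers $y_1$, and changes nothing else. The constraint at $s=0$ must then fail, so

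$$g(0,a_0)\ge y_0,\qquad g(0,a_0-k)<y_0+k\quad(1\le k\le L+1-y_0).\tag{18}$$

For (a), a pile with $H=0$ always releases the added grain, which gives the lower bound. Translation invariance gives

$$P(J>0)=\sum_a P\big(a_0(0)<a_0(1)=a\big)=\sum_N P\big(a_0(N-1)<a_0(N)=0\big).$$

This is the probability that $a_0$ ever takes the value 0. Let $x^*$ be the largest $x\in\{0,\dots,L\}$ such that $g(0,-k)\le L-x+k$ for $1\le k\le x$. This condition is inherited by smaller $x$, and $x^*$ is independent of $g(0,0)$. By (18) with $x=L+1-y_0$, the value 0 can be taken only if $g(0,0)>L-x^*$.

Now $P(x^*\ge x)\le e^{-V(x)}$, where

$$V(x)=\sum_{k=1}^x(1-p)^{L-x+k}=\frac{1-p}{p}\big[(1-p)^{L-x}-q\big].$$

Since $V$ is increasing, $V(x^*)$ is dominated by a unit exponential. Hence

$$P(J>0)\le\big\langle(1-p)^{L-x^*}\big\rangle=q+\frac{p}{1-p}\,\langle V(x^*)\rangle\le q+\frac p{1-p}.$$

For (b), note that $qL\to\infty$: if $pL\le1$ then $q$ is bounded below, and otherwise $qL\ge q/p$. The event that $H=0$ at time $N-1$ is $\{g(0,N-1)>L\}$, which is independent of the state at time $N$. On this event $J=1+A$, with $A$ taken at time $N$, and (3) gives $(L-A)J\le S\le LJ$.

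If $A=k<\Gamma$, then $L-k<g(0,N+k)\le L$, by (3) and (18). For any fixed $C$, the probability that this happens for some $k\le C/q$ is at most $(C+q)(e^{\lambda C/q}-1)$, which tends to zero. Letting $C\to\infty$ shows that $P(A=\Gamma)\to1$. Since $\Gamma/L\to0$ in probability, the two conditional statements follow. Truncating at $\Gamma\le C/q$ also shows that these avalanches contribute at least $(1-o(1))L$ to $\langle S\rangle$. The rest therefore contribute $o(L)$.

For (c), we have $p=L^{-1+o(1)}$ and $q=L^{-\alpha_0+o(1)}$. Below, $A$ and $y_0$ refer to the state after the avalanche. Since $H\le L$, relation (3) gives $A\le L^2$, $J\le1+A$ and $S\le L(1+A)$.

Put $K=\Lambda^2\min(1/q,L)$. Then $P(A>K)\le e^{-\Lambda^2}$ for small $p$. This follows from (17) if the minimum is $1/q$, and otherwise from $A\le HL$ and the binomial bound on $H$. Hence

$$\langle S^2\rangle\le L(1+K)\langle S\rangle+o(1)=L^{2+\min(\alpha_0,1)+o(1)} .$$

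For the lower bound let $m=\lfloor1/(4p)\rfloor$, so that $2m\le L$ for small $p$. If $y_0\le m$, then by (18) the $m$ thresholds just below $a_0$ are all less than $2m$. Each is so with probability at most $1/2$, and $a_0-N$ has at most $L^2+1$ possible values. Therefore $P(y_0\le m)\le(L^2+1)2^{-m}$.

If $y_0>m$, then (3) gives $S\ge mJ$. As $\langle J\rangle=1$ and $J\le L^2+1$, we get $\langle S\,\mathbf 1_{J>0}\rangle\ge(1-o(1))m$. The Cauchy–Schwarz inequality and (15) now give

$$\langle S^2\rangle\ge(1-o(1))\,\frac{m^2}{q+2p}=L^{2+\min(\alpha_0,1)+o(1)} .\qquad∎$$

To conclude, the gaps of the Oslo pile form an exact second pile, and for weak disorder its effective number of sites is $pL/\ln(1/p)$. When this number is below one, the large avalanches have an exponential distribution. As it passes each positive integer, the height of the pile drops by one grain, in a window described by a Poisson chain. When it is large, the slope approaches the singular form (10). This proves that the transition proposed in Ref. [8] occurs at $p=0$, and identifies its crossover length as $p^{-1}\ln(1/p)$. We have not found the exact value of $\kappa$, and we do not prove that the avalanche exponents at fixed $p>0$ are independent of $p$.
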